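\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ag}{\operatorname{Ag}}
\newcommand{\ol}{\overline}

\title{A sharper comparison between set-coloring Ramsey numbers\\ and codes near the zero-rate threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s=(1-1/q)r-t$. Conlon, Fox, Pham and Zhao showed that the set-coloring Ramsey number $R(q+1;r,s)$ is essentially at most $(1+\eps)A_q(r,s-ct)$, where $A_q(r,d)$ is the largest size of a $q$-ary code of length $r$ and distance $d$ and the constant $c$ grows with $q$ and $1/\eps$. For every fixed $q$ and $\log r\ll t\ll r$, we replace $c$ by $1+o(1)$ and the factor $1+\eps$ by an additive term $o(r)$. We also prove that $R(q+1;r,s)=(1+o(1))A_q(r,s)$ at the parameters of the ovoid codes and find the sharp constant in the threshold for superlinear growth of both quantities. In the other direction, we show that $R(3;r,r/2+1)$ exceeds $A_2(r,r/2+1)$ by a constant factor for infinitely many $r$.
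\end{abstract}

\section{Introduction}

Error-correcting codes give lower bounds for set-coloring Ramsey numbers and, near the zero-rate threshold, they are known to come close to the truth. This paper is about how close they come.

An \emph{$(r,s)$-coloring} of $K_N$ gives each edge a set of $s$ colors from $[r]$. The set-coloring Ramsey number $R(n;r,s)$ is the least $N$ for which every such coloring has an $n$-clique whose edges share a color. We write $A_q(r,d)$ for the largest size of a subset of $[q]^r$ with pairwise Hamming distances at least $d$, where $d$ may be any real number and $A_q(r,d)=\infty$ for $d\le 0$. Throughout, $q\ge2$ is a fixed integer and
\[
t=(1-1/q)r-s
\]
is the \emph{deficit} of $s$ from the zero-rate threshold. Coloring each pair of codewords with coordinates in which they differ gives the following bound of Conlon, Fox, He, Mubayi, Suk and Verstra\"ete.

\begin{thm}[\cite{CFHMSV}]\label{thm:lower}
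If $r>s\ge1$, then $R(q+1;r,s)\ge A_q(r,s)+1$.
\end{thm}

Conlon, Fox, Pham and Zhao proved an approximate converse.

\begin{thm}[\cite{CFPZ}]\label{thm:old}
For every $\eps>0$ there is $c=c(q,\eps)>0$ such that, whenever $t\ge0$,
\[
R(q+1;r,s)\le\max\big((1+\eps)A_q(r,s-c(t+1)),\ \eps s\big).
\]
\end{thm}

Their proof lowers the distance by about $16q^2t/\eps$. The constant matters: when $t$ has order $\sqrt r$, for instance, $A_q(r,s)$ is polynomial in $r$ and multiplying $t$ by a constant can change the exponent. To our knowledge, this comparison has not been improved, and it is the one used in the later work of Balla~\cite{Balla} and of Lin and Niu~\cite{LN}. Our main result brings the constant down to $1+\eps$ for every $q$ and removes the multiplicative loss at the same time.

\begin{thm}\label{thm:main}
Suppose that $t\ge0$.
\begin{enumerate}
\item[(i)] For every $0<\eps\le1$ there is $C=C(q,\eps)$ such that, if $j\ge t$ and $C\log r\le j\le r/C$, then
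\[
R(q+1;r,s)\le A_q\big(r,s-(1+\eps)j\big)+Cr/j.
\]
\item[(ii)] There is $c=c(q)$ such that, for every $j\ge t+1$,
\[
R(q+1;r,s)\le A_q(r,s-cj)+r/j+1.
\]
\end{enumerate}
\end{thm}

Thus, for $\log r\ll t\ll r$, the Ramsey number is squeezed between codes whose deficits differ by a factor of $2+o(1)$:
\[
A_q\big(r,(1-1/q)r-t\big)<R(q+1;r,s)\le A_q\big(r,(1-1/q)r-(2+o(1))t\big)+o(r).
\]
Part (ii) covers the remaining deficits, with a constant that no longer depends on $\eps$.

For small deficits, we can prove two upper bounds with no loss in the deficit at all. To describe what was known, put $D=(q-1)r$. Balla~\cite{Balla} showed that $A_q(r,s)$ and $R(q+1;r,s)$ are at most $(2+o(1))D$ when $t=o(r^{1/3})$, and his argument also gives a linear bound when $t$ is a small enough multiple of $r^{1/3}$. Sidel'nikov~\cite{Si} for $q=2$, and Lin and Niu~\cite{LN} for all prime powers $q$, showed that the exponent $1/3$ is best possible. Precisely, by~\cite{LN}, if $q$ is a prime power and $Q=q^m>2$, then concatenating an ovoid code with a simplex code gives
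\begin{equation}\label{eq:ovoid}
A_q(r,s)\ge Q^4\qquad\text{for}\quad r=\frac{(Q^2+1)(Q-1)}{q-1},\quad t=\frac{Q-1}{q}.
\end{equation}
For these parameters, Lin and Niu proved that $R(q+1;r,s)\le(2+32q^2+o(1))Q^4$. They asked~\cite[Question 4.2]{LN} whether $R(q+1;r,s)=(1+o(1))A_q(r,s)$ whenever $0\le t=O(r^{1/3})$, singling out this sequence as a special case.

\begin{thm}\label{thm:small}
Let $r\to\infty$ and $D=(q-1)r$.
\begin{enumerate}
\item[(i)] If $t\to\infty$ and $t=o(\sqrt r)$, then $R(q+1;r,s)\le(1+o(1))qDt$.
\item[(ii)] If $0<\theta<1$ is fixed and $t\le\theta D^{1/3}/q$, then $R(q+1;r,s)\le\dfrac{2+o(1)}{1-\theta^{3/2}}\,D$.
\end{enumerate}
\end{thm}

Part (i) extends McEliece's bound for codes (see~\cite[Chapter 17]{MS}) to set colorings with the same leading constant. In \eqref{eq:ovoid} we have $qDt\sim Q^4$, so
\[
R(q+1;r,s)=(1+o(1))A_q(r,s)=(1+o(1))Q^4,
\]
which answers the question of Lin and Niu on their sequence. We also have $t\sim D^{1/3}/q$ in \eqref{eq:ovoid}. Part (ii) therefore shows that, for prime powers $q$, the deficit at which superlinear growth first becomes possible is $(1+o(1))D^{1/3}/q$, both for codes and for set colorings.

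It was suggested in~\cite{CFPZ} that Theorem~\ref{thm:lower} may be an equality once $s$ is close enough to $(1-1/q)r$. We begin, in the next section, by showing that equality can fail by a constant factor at distance one from the threshold.

\begin{thm}\label{thm:gap}
Suppose that there is a Hadamard matrix of order $n$ and let $r=28n-4$. Then
\[
R(3;r,r/2+1)\ge10n+1\qquad\text{and}\qquad A_2(r,r/2+1)\le 28n/3.
\]
\end{thm}

These examples have $t=-1$, so they lie on the other side of the threshold from Theorem~\ref{thm:main}. They do not decide whether equality holds for small $t\ge0$.

\section{A gap infinitely often}

A binary code of odd distance can be improved by adding a parity bit, so it never uses its length efficiently. Two pentagons allow a set coloring to recover part of this waste. Below, a $\pm1$-valued function on the vertices defines a color, consisting of the pairs on which the function takes different values. Such a color is bipartite. It suffices to give each edge at least $s$ colors, since any surplus can be discarded.

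\begin{lem}\label{lem:ten}
There is a $(24,13)$-coloring of $K_{10}$ with no monochromatic triangle.
\end{lem}

\begin{proof}
The vertices are the pairs $(a,\sigma)\in\mathbb Z_5\times\{\pm1\}$. Take two copies of the function $(a,\sigma)\mapsto\sigma$ and, for each $c\in\mathbb Z_5$, $d\in\{1,2\}$ and $\tau\in\{\pm1\}$, the function
\[
(a,\sigma)\mapsto\begin{cases}\tau\sigma&\text{if }a=c,\\-\tau\sigma&\text{if }a=c\pm d,\\ 1&\text{if }a=c+2d,\\-1&\text{if }a=c-2d.\end{cases}
\]
This gives each vertex a vector in $\{\pm1\}^{22}$.

As $(c,d)$ varies, each pair $\{a,b\}\subset\mathbb Z_5$ occurs once as $\{c-d,c+d\}$, once as $\{c-2d,c+2d\}$ and twice as $\{c,c+d\}$ or $\{c,c-d\}$. For every other $(c,d)$, the contributions of the two values of $\tau$ to the inner product of $(a,\sigma)$ and $(b,\sigma')$ cancel. This inner product is therefore
\[
2\sigma\sigma'+2\sigma\sigma'-2-4\sigma\sigma'=-2,
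\]
so the two vertices are separated by $12$ functions. The vertices $(a,1)$ and $(a,-1)$ are separated by $2+2\cdot6=14$ functions.

Finally, add one color for the pairs with $a-b=\pm1$ and one for those with $a-b=\pm2$. Both are blow-ups of a $5$-cycle, and every edge now has at least $13$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $s=r/2+1=14n-1$. Normalizing the Hadamard matrix and deleting its constant column gives $f_1,\dots,f_n\in\{\pm1\}^{n-1}$ with pairwise inner products $-1$. Let $g_1,\dots,g_{10}$ be rows of a Hadamard matrix of order $28$. On the vertex set $[10]\times[n]$, use the $24$ colors of Lemma~\ref{lem:ten}, pulled back from the first coordinate, together with the $28(n-1)$ coordinates of the map $(p,i)\mapsto g_p\otimes f_i$. This is a total of $r$ triangle-free colors.

If $p\ne p'$, then $g_p\otimes f_i$ and $g_{p'}\otimes f_{i'}$ are orthogonal, so the edge between $(p,i)$ and $(p',i')$ has $13+14(n-1)=s$ colors. If $p=p'$ and $i\ne i'$, the inner product is $-28$ and the edge has $14n$ colors. Hence $R(3;r,s)>10n$.

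Since $s$ is odd, a parity bit gives $A_2(r,s)\le A_2(r+1,s+1)$. The Plotkin bound, which says that $A_q(\ell,d)\le qd/(qd-(q-1)\ell)$ when the denominator is positive, shows that this is at most $28n/3$.
\end{proof}

\section{Rounding set colorings to codes}

We now prove Theorem~\ref{thm:main}. As in~\cite{CFPZ}, each color will become a coordinate. However, we choose the coordinates at random, from distributions supplied by the minimax theorem. This reduces the problem to controlling the average distance with respect to an arbitrary weighting of the pairs, and the tools for doing so are developed first.

We view a graph $G$ on $V$ as a symmetric subset of $V\times V$. Its complement $\ol G$ includes the diagonal and, likewise, the set $\ol N(v)$ of non-neighbors of $v$ includes $v$. For $x:V\to[q]$, let $\Ag(x)=\{(u,v):x(u)=x(v)\}$. For a probability distribution $\mu$ on $V$, write $\mu^2=\mu\times\mu$ and $\|\mu\|^2=\sum_v\mu(v)^2$, and put
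\[
\delta_\mu(G)=\mu^2(\ol G)-1/q.
\]
The Motzkin--Straus theorem~\cite{MoS} says that $\delta_\mu(G)\ge0$ if $G$ is $K_{q+1}$-free. Call an $(r,s)$-coloring \emph{good} if its color graphs $G_1,\dots,G_r$ are all $K_{q+1}$-free. Since each pair of distinct vertices lies in exactly $s$ of them, every $\mu$ satisfies
\begin{equation}\label{eq:budget}
\sum_{i=1}^r\delta_\mu(G_i)=t+s\|\mu\|^2.
\end{equation}
A \emph{pair distribution} is a symmetric probability distribution on $V\times V$. Implied constants depend only on $q$.

\subsection{Graphs close to the Tur\'an density}

Lemma 3.2 of~\cite{CFPZ} states that if $G$ is $K_{q+1}$-free on $N\ge12q^2$ vertices and $f$ is the least number of vertices whose deletion makes it $q$-colorable, then $G$ has at most $(1-1/q)N^2/2-Nf/(8q^2)$ edges. We use it in the following form.

\begin{lem}\label{lem:stab}
If $G$ is $K_{q+1}$-free and $\mu$ is a distribution on $V$, then there is a partition $V=U\sqcup V_1\sqcup\dots\sqcup V_q$ with each $V_a$ independent and $\mu(U)\le4q^2\delta_\mu(G)$.
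\end{lem}

\begin{proof}
For rational $\mu$, apply the quoted result to a large blow-up of $G$ with class sizes proportional to $\mu$, and let $U$ consist of the vertices with no surviving copy. The general case follows by continuity, as there are only finitely many partitions.
\end{proof}

The next lemma shows that, when $\delta_\mu(G)$ is small, the quantities we care about are bounded by $\delta_\mu(G)$ itself to first order.

\begin{lem}\label{lem:light}
Let $G$ be $K_{q+1}$-free, let $\mu$ be a distribution on $V$ and write $\delta=\delta_\mu(G)$.
\begin{enumerate}
\item[(a)] For a partition as in Lemma~\ref{lem:stab}, the set $\ol G\cap\bigcup_{a\ne b}(V_a\times V_b)$ has $\mu^2$-measure $\xi\le\delta+O(\delta^{3/2})$.
\item[(b)] For every pair distribution $\nu$ with marginal $\mu$, there is $x:V\to[q]$ with $\nu(G\cap\Ag(x))\le\delta+O(\delta^{5/4})$.
\end{enumerate}
\end{lem}

\begin{proof}
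We may assume that $\mu$ has full support and that $\delta$ is small in terms of $q$. Let $n_a=\mu(V_a)$ and $m(v)=\mu(\ol N(v)\setminus U)$. Then
\[
\mu^2(\ol G)\ge\sum_an_a^2+\xi+2\sum_{u\in U}\mu(u)m(u).
\]
Since $\sum_an_a=1-\mu(U)$, this rearranges to
\begin{equation}\label{eq:account}
\sum_a(n_a-1/q)^2+\xi+2\sum_{u\in U}\mu(u)\big(m(u)-1/q\big)\le\delta.
\end{equation}
As $\mu(U)=O(\delta)$, we get $n_a=1/q+O(\delta^{1/2})$ and $\xi=O(\delta)$. If $\delta=0$, then $U$ is empty and both claims follow, so suppose that $\delta>0$.

Choose $w_a\in V_a$ independently for $a\in[q]$, with probabilities proportional to $\mu$. These vertices form a clique with probability $1-O(\delta)$, and we condition on this event. Every vertex $v$ then has at least one non-neighbor among the $w_a$, and the expected number is at most $qm(v)+O(\delta^{1/2})$. Call $v$ \emph{ambiguous} if it has at least two. The probability $p(v)$ of this satisfies
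\begin{equation}\label{eq:amb}
0\le p(v)\le qm(v)-1+O(\delta^{1/2}).
\end{equation}
In particular, the last sum in \eqref{eq:account} is at least $-O(\delta^{3/2})$, which proves (a).

For (b), note that $\xi=\sum_a\sum_{v\in V_a}\mu(v)(m(v)-n_a)$, a sum of nonnegative terms. Let $U'$ consist of the vertices $v\in V_a$, over all $a$, with $m(v)-n_a>\delta^{1/4}$. Then $\mu(U')=O(\delta^{3/4})$, while $p(v)=O(\delta^{1/4})$ for $v\notin U\cup U'$. Define $x$ as follows.
\begin{itemize}
\item If $v$ is not ambiguous, then $x(v)$ is the unique $a$ with $w_a\in\ol N(v)$. For $v\in V_a$, this is $a$.
\item If $v\in V_a\setminus U'$ is ambiguous, then $x(v)=a$.
\item If $v\in U\cup U'$ is ambiguous, then $x(v)$ is an independent uniformly random symbol.
\end{itemize}
Two adjacent vertices that are not ambiguous get different symbols, since otherwise they would form a $K_{q+1}$ with $q-1$ of the $w_a$. Hence, if neither end of an edge falls under the third rule, its ends can get the same symbol only if one lies in $U$ and the other is an ambiguous vertex outside $U\cup U'$. If some end does fall under the third rule, the symbols agree with probability $1/q$. Therefore
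\[
\E\,\nu(G\cap\Ag(x))\le\frac2q\sum_{u\in U\cup U'}\mu(u)p(u)+O\big(\delta^{1/4}\mu(U)\big).
\]
By \eqref{eq:amb}, the right-hand side is at most
\[
2\sum_{u\in U}\mu(u)\big(m(u)-1/q\big)+2\sum_a\sum_{v\in U'\cap V_a}\mu(v)\big(m(v)-n_a\big)+O(\delta^{5/4}).
\]
The middle term counts each ordered pair contributing to $\xi$ once for each of its ends in $U'$, so it is at most $\xi+\mu(U')^2$. Now \eqref{eq:account} gives (b).
\end{proof}

\subsection{A semidefinite form of Tur\'an's theorem}

For graphs far from the Tur\'an density, we need the following inequality, which reduces to the Motzkin--Straus theorem when $\nu=\mu^2$. A different extension of that theorem to nonnegative positive semidefinite matrices was found by Liu, Tang and Zhang~\cite{LTZ}. Our proof combines the optimization method of~\cite{MoS} with a count around a largest clique, in the spirit of Erd\H{o}s and S\'os~\cite{ES}.

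\begin{lem}\label{lem:psd}
Let $G$ be $K_{q+1}$-free and let $\nu$ be a pair distribution with marginal $\mu$. If $\nu$ is positive semidefinite as a matrix, then
\[
\nu(\ol G)+\mu^2(\ol G)\ge2/q.
\]
\end{lem}

\begin{proof}
We may assume that $\mu$ has full support. Put $P_{uv}=\nu(u,v)/(\mu(u)\mu(v))\ge0$. The Cauchy--Schwarz inequality for the form $\nu$, applied to the vectors $y/\mu$ and $\mathbf 1$, gives
\begin{equation}\label{eq:cs}
\sum_{u,v}P_{uv}y_uy_v\ge\Big(\sum_vy_v\Big)^2\qquad\text{for all }y\in\mathbb R^V.
\end{equation}
Let $y$ minimize $\sum_{(u,v)\in\ol G}(1+P_{uv})y_uy_v$ over all distributions on $V$ and let $\lambda$ be the minimum. The value at $\mu$ is $\nu(\ol G)+\mu^2(\ol G)$, so it is enough to show that $\lambda\ge2/q$. Restrict $G$ to the support of $y$. By minimality, every remaining vertex $v$ satisfies
\[
y(\ol N(v))+k(v)=\lambda,\qquad\text{where }k(v)=\sum_{u\in\ol N(v)}P_{uv}y_u.
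\]

Among the cliques of maximum size $\ell\le q$, choose $\{w_1,\dots,w_\ell\}$ to maximize $\sum_ak(w_a)$. Let $I_a$ be the set of vertices whose only non-neighbor in this clique is $w_a$. It contains $w_a$ and is independent, as an edge inside it would give a larger clique. Exchanging $w_a$ for $v\in I_a$ shows that $k(v)\le k(w_a)$. By \eqref{eq:cs},
\[
y(I_a)^2\le\sum_{u,v\in I_a}P_{uv}y_uy_v\le\sum_{v\in I_a}y_vk(v)\le y(I_a)k(w_a),
\]
so $k(w_a)\ge y(I_a)$. Every vertex outside $\bigcup_aI_a$ has at least two non-neighbors in the clique, so $\sum_ay(\ol N(w_a))\ge2-\sum_ay(I_a)$. Adding these bounds gives $\ell\lambda\ge2$.
\end{proof}

The inequality survives, approximately, if we only assume that $\nu$ has no large $q$-cut. To see this, we use truncated Gaussian rounding, as in Charikar and Wirth~\cite{CW}.

\begin{lem}\label{lem:heavy}
For every $\eta>0$ there is $\beta=\beta(q,\eta)>0$ with the following property. Let $\nu$ be a pair distribution with zero diagonal and marginal $\mu$ such that $\nu(\Ag(x))\ge1/q-\beta$ for all $x:V\to[q]$. Then every $K_{q+1}$-free graph $G$ satisfies
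\[
\nu(\ol G)\ge1/q-\delta_\mu(G)-\eta.
\]
\end{lem}

\begin{proof}
Let $T=32/\eta$ and $\beta=\eta/(4q^2T^2)$. Let $Z$ minimize $\sum_{u,v}\nu(u,v)Z_{uv}$ over positive semidefinite matrices with diagonal entries at most $1$, and write $-\gamma\le0$ for the minimum. Take a centered Gaussian vector $(g_v)$ with covariance $Z$ and set $\tilde g_v=g_v1_{|g_v|\le T}$. Since $\E(g_v-\tilde g_v)^2\le3/T^2$, we have $|\E\tilde g_u\tilde g_v-Z_{uv}|\le4/T$.

Given $g$, choose the $x(v)$ independently, taking the symbols $1$ and $2$ with probabilities $(1\pm\tilde g_v/T)/q$ and each other symbol with probability $1/q$. Distinct vertices $u$ and $v$ then agree with probability $1/q+2\tilde g_u\tilde g_v/(qT)^2$. The hypothesis gives $-\beta\le2(4/T-\gamma)/(qT)^2$, that is, $\gamma\le\eta/4$.

The program defining $Z$ is strictly feasible. By semidefinite duality, there is a nonnegative diagonal matrix $\rho$ of trace $\gamma$ such that $\nu+\rho$ is positive semidefinite. The pair distribution $(\nu+\rho)/(1+\gamma)$ is within total variation distance $\gamma$ of $\nu$, and its marginal is within $\gamma$ of $\mu$. Applying Lemma~\ref{lem:psd} to it yields $\nu(\ol G)+\mu^2(\ol G)\ge2/q-3\gamma$, which is enough.
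\end{proof}

\subsection{Choosing the coordinates}

The first part of Theorem~\ref{thm:main} will follow from the next result, in which $d_H$ denotes Hamming distance.

\begin{thm}\label{thm:round}
For every $0<\eps\le1$ there is $C_0=C_0(q,\eps)$ such that the following holds. Given a good $(r,s)$-coloring with $t\ge0$ on a set $V$ of $N\ge2$ vertices, there are words $x(v)\in[q]^r$ and numbers $\sigma(v)\ge0$ with $\sum_v\sigma(v)=s$ such that, for all distinct $u,v\in V$,
\[
d_H(x(u),x(v))\ge s-(1+\eps)t-\sigma(u)-\sigma(v)-C_0\log N.
\]
\end{thm}

\begin{proof}
Choose $\delta_0>0$ so that the bound in Lemma~\ref{lem:light}(b) is at most $(1+\eps/3)\delta$ whenever $\delta\le\delta_0$. Let $\eta=\eps\delta_0/2$, take $\beta$ from Lemma~\ref{lem:heavy} and put $\kappa=\min(\beta,\eta,\eps/3)$. For a color $i$ and a map $x:V\to[q]$, define the cost
\[
f_i^x(u,v)=\begin{cases}1+\kappa&\text{if }(u,v)\in G_i\text{ and }x(u)=x(v),\\-1&\text{if }(u,v)\notin G_i\text{ and }x(u)\ne x(v),\\0&\text{otherwise.}\end{cases}
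\]
The small surcharge $\kappa$ is what will give concentration. The mean cost under a pair distribution $\nu$ satisfies
\begin{equation}\label{eq:cost}
\E_\nu f_i^x=\nu(\Ag(x))-\nu(\ol G_i)+\kappa\,\nu(G_i\cap\Ag(x))\le(1+\kappa)\,\nu(G_i\cap\Ag(x)).
\end{equation}

We claim that, for every pair distribution $\nu$ with zero diagonal and marginal $\mu$, there are maps $x_1,\dots,x_r$ with
\begin{equation}\label{eq:response}
\sum_{i=1}^r\E_\nu f_i^{x_i}\le(1+\eps)\big(t+s\|\mu\|^2\big).
\end{equation}
Let $y:V\to[q]$ minimize $\nu(\Ag(y))$. Comparison with a random map shows that $\nu(\Ag(y))\le1/q$. If $\nu(\Ag(y))<1/q-\beta$, take $x_i=y$ for all $i$. Since $\sum_i\nu(\ol G_i)=r-s$, the total cost is at most
\[
r(1/q-\beta)-(r-s)+\kappa r\le-t\le0.
\]
Otherwise Lemma~\ref{lem:heavy} applies. Write $\delta_i=\delta_\mu(G_i)$. If $\delta_i\le\delta_0$, take $x_i$ from Lemma~\ref{lem:light}(b), at a cost of at most $(1+\eps/3)^2\delta_i\le(1+\eps)\delta_i$. If $\delta_i>\delta_0$, take $x_i=y$, at a cost of at most $\delta_i+\eta+\kappa\le(1+\eps)\delta_i$. Summing and using \eqref{eq:budget} proves the claim.

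Now consider the finite zero-sum game in which we choose $x_1,\dots,x_r$ and a vertex $w$, an opponent chooses distinct vertices $u$ and $v$, and we pay
\[
\sum_if_i^{x_i}(u,v)-s\,1_{w=u}-s\,1_{w=v}.
\]
The payment is symmetric in $u$ and $v$, so a mixed strategy for the opponent may be taken to be a pair distribution $\nu$. If we answer it with the maps in \eqref{eq:response} and with $w$ drawn from the marginal $\mu$, the last two terms contribute $-2s\|\mu\|^2$, and we pay at most $(1+\eps)t$ on average. By the minimax theorem, there is a single distribution on $(x_1,\dots,x_r,w)$ such that, with $\sigma(v)=s\Pr(w=v)$,
\[
\sum_i\E f_i^{x_i}(u,v)\le L_{uv}:=(1+\eps)t+\sigma(u)+\sigma(v)\qquad\text{for all }u\ne v.
\]
This involves only the distributions of the individual $x_i$, so we may sample them independently.

Let $x(v)=(x_1(v),\dots,x_r(v))$. Fix $u\ne v$ and put $X_i=1_{x_i(u)=x_i(v)}-1_{(u,v)\notin G_i}$, so that $\sum_iX_i=s-d_H(x(u),x(v))$. Checking the three cases gives
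\[
(1+\kappa)^{X_i}=1+\frac{\kappa}{1+\kappa}f_i^{x_i}(u,v).
\]
By independence, and since $L_{uv}\ge0$ and $\kappa/(1+\kappa)\le\log(1+\kappa)$,
\[
\E(1+\kappa)^{\sum_iX_i}\le\exp\Big(\frac{\kappa L_{uv}}{1+\kappa}\Big)\le(1+\kappa)^{L_{uv}}.
\]
With $C_0=2/\log(1+\kappa)$, Markov's inequality shows that $\sum_iX_i>L_{uv}+C_0\log N$ with probability at most $N^{-2}$. A union bound over the pairs finishes the proof.
\end{proof}

To absorb the term $\log N$, we use a standard estimate. We include its short proof by the rank method (compare~\cite{Alon09}).

\begin{lem}\label{lem:size}
If $0<\alpha\le1/6$ and $N$ unit vectors in $\mathbb R^D$ have pairwise inner products at most $\alpha$, then $\log N\le(60\alpha^2D+3)\log(1/\alpha)$.
\end{lem}

\begin{proof}
Let $\ell=\lceil30\alpha^2D\rceil\le D$ and $k=2\ell+1$, and suppose that $N\ge\alpha^{-k}$. Let $g$ be the inner product of two independent uniformly chosen vectors from the set. Entrywise powers of a Gram matrix are positive semidefinite, so $\E g^k\ge0$. Hence $\E|g|^k\le2(\alpha^k+1/N)\le4\alpha^k$, and so $\E g^{2\ell}\le4\alpha^{2\ell}$. On the other hand, the entrywise $\ell$th power of the Gram matrix has trace $N$ and rank at most $\binom{D+\ell-1}{\ell}\le(2eD/\ell)^\ell$. This gives $\E g^{2\ell}\ge(\ell/(2eD))^\ell>4\alpha^{2\ell}$, a contradiction.
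\end{proof}

Fix unit vectors $e_1,\dots,e_q\in\mathbb R^{q-1}$ with pairwise inner products $-1/(q-1)$. Replacing each symbol $a$ by $r^{-1/2}e_a$ turns words in $[q]^r$ into unit vectors in $\mathbb R^D$, where $D=(q-1)r$. Words at distance $d$ then have inner product $1-qd/D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $A=A_q(r,s-(1+\eps)j)$ and $h=\lfloor6r/(\eps j)\rfloor$, and suppose that there is a good coloring on $N=A+h+1$ vertices. For $C$ large, we have $s-(1+\eps)j\ge(1-1/q)r-3j>0$ and $h+2\le r$. Lemma~\ref{lem:size} with $\alpha=6j/r$ then gives
\[
\log N\le\log r+O\big((1+j^2/r)\log(r/j)\big).
\]
Since $C\log r\le j\le r/C$, we may choose $C$ so large that $C_0(q,\eps/3)\log N\le\eps j/3$. Apply Theorem~\ref{thm:round} with $\eps/3$ and discard the vertices with $\sigma(v)>\eps j/6$, of which there are at most $h$. At least $A+1$ words remain, and their pairwise distances are at least $s-(1+\eps)j$. This contradicts the definition of $A$, so $R(q+1;r,s)\le A+h+1\le A+Cr/j$.

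(ii) We may assume that $c$ is large and that $s-cj>0$. Take a good coloring on $N=R(q+1;r,s)-1$ vertices. We first note that $N\le re^{O(j)}$. Indeed, Theorem~\ref{thm:old} with $\eps=1$ gives $N\le\max(2A_q(r,d),s)$ for some integer $d$ with $0<d\le s$ and $d=s-O(j)$. Let $r'$ be the largest integer with $(1-1/q)r'<d$. Then $r-r'=O(j)$, and the Plotkin bound gives $A_q(r,d)\le q^{r-r'}A_q(r',d)\le q^{r-r'}qd$.

For sets $U_1,\dots,U_r$ such that each $G_i-U_i$ is $q$-colorable, let $b(v)$ be the number of $i$ with $v\in U_i$. Consider the game in which we choose such sets and a vertex $w$, the opponent chooses a vertex $v$, and we pay $b(v)-4q^2s\,1_{w=v}$. By Lemma~\ref{lem:stab} and \eqref{eq:budget}, we can answer any distribution $\mu$ at an average cost of at most $4q^2t$, again by drawing $w$ from $\mu$. As before, we obtain independent random sets $U_i$ and numbers $\sigma(v)\ge0$ summing to $s$ with $\E b(v)\le4q^2(t+\sigma(v))$ for all $v$.

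At most $r/(2j)$ vertices have $\sigma(v)>2j$. Every other vertex satisfies $\E2^{b(v)}\le e^{\E b(v)}\le e^{12q^2j}$. The expected number of these with $b(v)>cj/2$ is at most $Ne^{12q^2j}2^{-cj/2}$, which is at most $r/(2j)$ for $c$ large. So, for some choice of the sets, all but at most $r/j$ vertices have $b(v)\le cj/2$. Extend a proper $q$-coloring of each $G_i-U_i$ arbitrarily to $V$ and use these maps as coordinates. The vertices with $b(v)\le cj/2$ form a code of distance at least $s-cj$.
\end{proof}

\section{Colorings with small deficit}

In this section, we prove Theorem~\ref{thm:small}. Put $D=(q-1)r$ and $\alpha=qt/D$. A code of distance $s$ gives unit vectors whose inner products fall short of $\alpha$ by at most about $\alpha$ on average. The point of the next lemma is that a set coloring retains this bound on the average, with the same constant.

\begin{lem}\label{lem:vectors}
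Suppose that $t\to\infty$ and $M\to\infty$ with $Mt=o(\sqrt r)$, and consider a good coloring on $N\ge r$ vertices. There are a set $W$ of $n=(1-o(1))N$ vertices, vectors $z_v\in\mathbb R^D$ of norm at most $1$ and numbers $h_{uv}\ge0$ with $h_{vv}=0$ such that $\langle z_u,z_v\rangle=-h_{uv}+O(M\alpha)$ for distinct $u,v\in W$. Moreover, with $\E$ denoting the average over $W\times W$,
\begin{equation}\label{eq:moments}
\E h\le(1+o(1))\alpha\qquad\text{and}\qquad\E h^2+\frac1n\ge\frac{1-o(1)}{D}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu$ be uniform and $\delta_i=\delta_\mu(G_i)$, so that $\sum_i\delta_i\le t+1$ by \eqref{eq:budget}. If $\delta_i\le M^{-1/2}$, take a partition $U_i,V_{i1},\dots,V_{iq}$ from Lemma~\ref{lem:stab}. Otherwise, let $U_i=V$ and let the other parts be empty. In both cases $\mu(U_i)=O(M^{1/2}\delta_i)$. By Markov's inequality, the set $W$ of vertices lying in at most $Mt$ of the $U_i$ has size $(1-o(1))N$.

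Say that color $i$ \emph{separates} $u$ and $v$ if they lie in distinct parts $V_{ia}$ and $V_{ib}$. Let $h_{uv}$ be $q/D$ times the number of colors that separate $u$ and $v$ but do not appear on the edge $uv$. Lemma~\ref{lem:light}(a) gives $\E h\le(1+o(1))(q/D)\sum_i\delta_i$, which is the first bound in \eqref{eq:moments}. For distinct $u,v\in W$, all but at most $2Mt$ of the colors on $uv$ separate $u$ and $v$, so
\begin{equation}\label{eq:sep}
s+\frac Dqh_{uv}-2Mt\le\#\{i:i\text{ separates }u\text{ and }v\}\le s+\frac Dqh_{uv}.
\end{equation}

Let the $i$th block of $z_v$ be $r^{-1/2}e_a$ if $v\in V_{ia}$ and zero if $v\in U_i$. Then \eqref{eq:sep} gives the stated formula for $\langle z_u,z_v\rangle$. The Gram matrix on $W$ has trace $(1-o(1))n$ and rank at most $D$, so $\E\langle z_u,z_v\rangle^2\ge(1-o(1))/D$. Since $M\alpha=o(D^{-1/2})$, the triangle inequality in $L^2$ gives the second bound in \eqref{eq:moments}.
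\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(i)]
Consider a good coloring on $N\ge qDt=\alpha D^2$ vertices and apply Lemma~\ref{lem:vectors} with $M\to\infty$ slowly enough that $Mt=o(\sqrt r)$. As $1/n=o(1/D)$, the Cauchy--Schwarz inequality and \eqref{eq:moments} give
\[
\E h^3\ge\frac{(\E h^2)^2}{\E h}\ge\frac{1-o(1)}{\alpha D^2}.
\]
On the other hand, $\E\langle z_u,z_v\rangle^3\ge0$, and the positive inner products off the diagonal are $O(M\alpha)$. The negative part of $\langle z_u,z_v\rangle$ therefore has third moment at most $1/n+O(M^3\alpha^3)$, so
\[
(\E h^3)^{1/3}\le n^{-1/3}+O(M\alpha).
\]
Since $(M\alpha)^3\alpha D^2=O(M^3t^4/r^2)=o(1)$, comparing the two bounds gives $n\le(1+o(1))\alpha D^2$.
\end{proof}

For the second part, we need one more weighted form of Tur\'an's theorem. It follows from the usual proof of the Caro--Wei bound (see~\cite{AS}).

\begin{lem}\label{lem:unbalanced}
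Let $G$ be $K_{q+1}$-free, let $S\subseteq V$ induce no $K_q$ and let $\pi$ be a distribution on $V$. Then
\[
\pi(S)-(1-1/q)\le\sqrt{(1-1/q)\,\delta_\pi(G)}.
\]
\end{lem}

\begin{proof}
We may assume that $\pi$ has full support and that $m=\pi(S)\ge1-1/q$. Write $d(v)=\pi(\ol N(v))$ and give each $v$ an independent exponential clock of rate $\pi(v)$. The vertices $v$ whose clocks ring first within $\ol N(v)$ form a clique, which contains $v$ with probability $\pi(v)/d(v)$. Hence the sum of $\pi(v)/d(v)$ is at most $q$ over $V$ and at most $q-1$ over $S$.

Let $\lambda_1=m/(q-1)$ and $\lambda_2=1-m$, noting that $\lambda_2\le\lambda_1$. Using $d(v)\ge2\lambda-\lambda^2/d(v)$ with $\lambda=\lambda_1$ on $S$ and $\lambda=\lambda_2$ elsewhere, we find that
\[
\pi^2(\ol G)=\sum_v\pi(v)d(v)\ge2m\lambda_1+2(1-m)\lambda_2-(q-1)\lambda_1^2-\lambda_2^2=\frac1q+\frac q{q-1}\Big(m-1+\frac1q\Big)^2.\qedhere
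\]
\end{proof}

The following argument builds on that of Balla~\cite{Balla}, who also bounds the squares of the negative inner products at a vertex in terms of their sum. We need such a bound for colorings, and we need it to be linear in the sum.

\begin{proof}[Proof of Theorem~\ref{thm:small}(ii)]
Lowering $s$ cannot decrease $R(q+1;r,s)$, so we may assume that $t=\theta D^{1/3}/q+O(1)$. Then $\alpha^{3/2}D=\theta^{3/2}+o(1)$. Fix $x>2$ and suppose that, for arbitrarily large $r$, there is a good coloring on $\lceil xD\rceil$ vertices. We must show that $x\le2/(1-\theta^{3/2})$. Apply Lemma~\ref{lem:vectors} with $M=\log r$ and, for $u\in W$, put
\[
X_u=\sum_{v\in W}h_{uv}^2\qquad\text{and}\qquad Y_u=\sum_{v\in W}h_{uv}.
\]
We claim that
\begin{equation}\label{eq:local}
X_u\le1+\big(\sqrt\alpha+O(M\alpha)\big)Y_u.
\end{equation}

We may assume that $Y_u>0$. Let $\pi(v)=h_{uv}/Y_u$ for $v\in W$, and let $S_i$ be the set of vertices that color $i$ separates from $u$. The set $S_i$ induces a $(q-1)$-colorable subgraph of $G_i$. By \eqref{eq:sep}, followed by Lemma~\ref{lem:unbalanced}, the Cauchy--Schwarz inequality and \eqref{eq:budget},
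\[
\frac Dq\cdot\frac{X_u}{Y_u}-(2M+1)t\le\sum_{i=1}^r\Big(\pi(S_i)-1+\frac1q\Big)\le\sqrt{\frac Dq\big(t+s\|\pi\|^2\big)}\le\frac Dq\sqrt{\alpha+\frac{X_u}{Y_u^2}}.
\]
Thus $X_u-\zeta\le\sqrt{\alpha Y_u^2+X_u}$, where $\zeta=(2M+1)\alpha Y_u$. Solving this quadratic inequality gives
\[
X_u\le\zeta+\tfrac12+\sqrt{\alpha Y_u^2+\zeta+\tfrac14}\le1+\sqrt\alpha\,Y_u+2\zeta,
\]
which proves \eqref{eq:local}.

By \eqref{eq:moments}, the average of $X_u$ is at least $x-1-o(1)$ and the average of $Y_u$ is at most $(1+o(1))\alpha xD$. Since $M\alpha=o(\sqrt\alpha)$, averaging \eqref{eq:local} yields $x-2\le\theta^{3/2}x$, as required.
\end{proof}

\section{Concluding remarks}

We do not know whether the loss $(1+\eps)j$ in Theorem~\ref{thm:main}(i) can be reduced to $\eps j$. Lemma~\ref{lem:psd}, which is one source of this loss, leaves no room for improvement. Indeed, Alon~\cite{Alon94} constructed $d$-regular triangle-free graphs on $N$ vertices with $d=o(N)$ and least eigenvalue $-\lambda$, where $\lambda=o(d)$. If $\nu$ is proportional to the adjacency matrix plus $\lambda I$, then $\nu(\ol G)\to0$ and $\mu^2(\ol G)\to1$, so the lemma is asymptotically tight for $q=2$.

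It also remains open whether $R(q+1;r,s)=A_q(r,s)+1$ for small $t\ge0$. The construction in Theorem~\ref{thm:gap} exploits parity, which is special to $q=2$, and it would be interesting to know if there is a similar gap near the threshold for any $q\ge3$.

\end{document}
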